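\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\qdim}{qdim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{D-brane charges on $SU(n)/\mathbb{Z}_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the charge group of the untwisted, maximally symmetric D-branes of the Wess-Zumino-Witten model on $SU(n)/\ZZ_d$, for all $n$ and $d$ and at every level. When $(n-1)n/d$ is even, this proves a formula conjectured by Gaberdiel and Gannon. In the remaining, so-called pathological, cases the group is either trivial or elementary abelian of rank the $2$-part of $n$, apart from two infinite families which we also resolve.

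The proof has two main ingredients. The first is a description of every simple current module category over $\cC(\mathfrak{sl}_n,k)$ by equivariant vector bundles on the Weyl alcove. The second is a divisibility theorem for sums of Weyl dimensions around the fixed points of a simple current.
\end{abstract}

\maketitle

\section{Introduction}

The D-branes of a Wess-Zumino-Witten model which preserve the affine symmetry are the simple objects of a module category over $\cC(\mathfrak{g},k)$. The action of the fusion ring on these objects is recorded by non-negative integers $\mathcal{N}_{\lambda x}^y$, which make up the \emph{NIM-rep} of the model. Fredenhagen and Schomerus \cite{FS} argued that a conserved charge $q$ has to satisfy
\begin{equation}\label{eq:charge}
\dim(\lambda)\,q(x)=\sum_y \mathcal{N}_{\lambda x}^y\,q(y)
\end{equation}
for all branes $x$ and all level $k$ weights $\lambda$. Here $\dim(\lambda)$ is the ordinary Weyl dimension, not the quantum dimension, so the solutions are torsion. The solutions with values in $\mathbb{Q}/\ZZ$ form the \emph{charge group} $K$.

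For simply connected groups the answer has long been known \cite{FS,MMS,BDR}, and it matches a summand of twisted $K$-theory \cite{Br,Do}. In the case of $SU(n)$ at level $k$ the charge group is cyclic of order
\[ M=\frac{n+k}{\gcd(n+k,\operatorname{lcm}(1,\dots,n-1))}. \]

The groups $SU(n)/\ZZ_d$ are much harder. The model exists when $d\mid n$ and $(n-1)kn/d$ is even. Its branes are orbits of weights under a group of simple currents, and a weight with non-trivial stabiliser splits into several branes. These fixed points carry additional charges. Gaberdiel and Gannon began the study of this problem in \cite{GG1}. They solved it when $\gcd(k,d)=1$, and gave nearly complete answers when $d$ is prime or coprime to $M$. They also found that $K$ collapses when $(n-1)n/d$ is odd, and called these cases \emph{pathological}.

In \cite{GG2} the same authors computed the NIM-rep in the non-pathological cases. They obtained a closed formula \cite[(2.16)]{GG2} for the charge group of the branes twisted by charge conjugation, for odd $n$ and subject to a uniqueness conjecture. They conjectured that this formula also gives $K$, and confirmed this for certain classes of examples \cite[Section 4.2]{GG2}. See \cite{EG} for the conjecture in its $K$-theoretic context, and \cite{Be} for related work on NIM-reps. Our first theorem proves it.

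\begin{theorem}\label{thm:main}
Let $n\geq 2$, $k\geq 1$ and $d\mid n$, with $(n-1)n/d$ even. The charge group of $SU(n)/\ZZ_d$ at level $k$ is
\[ K\cong \ZZ_M\oplus\bigoplus_{p\mid\gcd(d,M)}\ \bigoplus_{i=1}^{\delta}\left(\ZZ_{p^{\min(\mu,\,\nu-i+1)}}\right)^{p^i-p^{i-1}}, \]
where $p$ runs over primes, and $p^\mu$, $p^\nu$, $p^\delta$ are the exact powers of $p$ dividing $M$, $n$, $d$.
\end{theorem}

Pathological charge groups had been computed in examples, such as $SO(3)$ in \cite{GG1} and $SU(4)/\ZZ_4$ at level $4$ in \cite{GG2}. Our second theorem determines all of them. We write $\varphi$ for Euler's function.

\begin{theorem}\label{thm:path}
Let $n=2^\nu n'$ with $\nu\geq 1$ and $n'$ odd. Let $d\mid n$ with $n/d$ odd, and let $k\geq 2$ be even. Put $r=\varphi(2^{\nu-1})$. The charge group of $SU(n)/\ZZ_d$ at level $k$ is
\[ K\cong\begin{cases}
0 & \text{if $M$ is odd},\\
(\ZZ_4)^{r}\oplus(\ZZ_2)^{2^\nu-2r} & \text{if $n'=1$ and $4\mid M$},\\
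(\ZZ_2)^{2^\nu-r} & \text{if $n'=2^c-1$ with $c\geq 2$, and $M\equiv 2 \bmod 4$},\\
(\ZZ_2)^{2^\nu} & \text{otherwise}.
\end{cases}\]
\end{theorem}

For $n=2$ this recovers the groups $\ZZ_2\oplus\ZZ_2$ and $\ZZ_4$ found for $SO(3)$ in \cite{GG1}. The first member of the third family is $SU(6)/\ZZ_2$ at level $2$, where $K\cong\ZZ_2$. Let us now describe how the proofs are arranged.

In Section~\ref{sec:prelim} we set up the combinatorics of the alcove, and write Weyl dimensions as determinants. In Section~\ref{sec:nim} we compute the NIM-rep directly from the module category. The answer has the same form in the pathological and non-pathological cases.

In Section~\ref{sec:bound} we bound $K$ from above, one prime and one order of fixed point at a time. This organisation of the problem follows \cite{GG1,GG2}. The real difficulty is to show that the candidate charges exist, and that the resulting extensions split. We do this in Section~\ref{sec:real}. The obstructions are sums of Weyl dimensions over orbits of neighbours of a fixed point. The individual terms need not be small $p$-adically, but the sums can be regrouped into determinants which are. This proves Theorem~\ref{thm:main}.

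In Section~\ref{sec:path} we treat the pathological cases. Here some of the obstructions do not vanish, and these produce the two exceptional families of Theorem~\ref{thm:path}.

\section{Preliminaries}\label{sec:prelim}

Throughout we write $N=n+k$, $d'=n/d$ and $\cC=\cC(\mathfrak{sl}_n,k)$. The $p$-adic valuation is $v_p$. For a finite abelian group $H$ we write $R(H)$ for its representation ring, and $\reg$ for the regular representation.

\subsection{The Alcove and its Fixed Points}

Call a sequence $b\colon\ZZ\to\ZZ$ \emph{periodic} if $b_{i+n}=b_i+N$ for all $i$. Define $(tb)_i=b_i+1$ and $(Jb)_i=b_{i+1}$, so that $J^n=t^N$. Let $\tX$ be the set of strictly increasing periodic sequences, and put
\[X=X(n,N)=\tX/\langle t\rangle.\]
The numbers $a_{i+1}-a_i-1$ are the Dynkin labels of a level $k$ weight, and this identifies $X$ with the simple objects of $\cC$. The group $\langle J\rangle\cong\ZZ_n$ acts on $X$ as the group of simple currents. We write $Z$ for its subgroup of order $d$.

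For $I\subseteq\ZZ/n$ let $a+I$ be the sequence obtained by adding $1$ to the $a_i$ with $i\in I$. We say that $I$ is \emph{admissible} if $a+I\in\tX$. For $0<m<n$ the fundamental object $\Lambda_m$ satisfies the Pieri rule
\[ \Lambda_m\otimes a\cong\bigoplus_{|I|=m,\ I\text{ admissible}}(a+I), \]
and the summands are distinct.

A subgroup $H\subseteq\ZZ_n$ of order $h$ fixes $a\in X$ precisely when $a_{i+n/h}=a_i+N/h$ for all $i$. So if $h\mid k$ we have
\[ X^H=X(n/h,N/h). \]
The stabiliser $H_a$ of a point acts freely on $\ZZ/n$ by shifting indices, and so permutes the admissible subsets. The stabiliser of an admissible $I$ is $H_{a,I}=H_a\cap H_{a+I}$. For $a\in X^H$, the $H$-invariant admissible subsets of size $m$ are the admissible subsets of size $m/h$ for $X(n/h,N/h)$.

\subsection{Dimensions as Determinants}

For a periodic sequence $b$ put
\[ D(b)=\prod_{1\leq i<j\leq n}\frac{b_j-b_i}{j-i}. \]
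On $X$ this is the Weyl dimension. Let $B=\ZZ[x]/(x-1)^n$, with basis $1,(x-1),\dots,(x-1)^{n-1}$. Vandermonde's formula gives
\[ D(b)=\det(x^{b_1},\dots,x^{b_n}). \]
The integer $M=M(n,N)$ is the greatest common divisor of the $\binom{N}{j}$ with $0<j<n$. Hence $x^N\equiv 1$ modulo $MB$.

\begin{lemma}\label{lem:D}
For periodic $b$ we have $D(tb)=D(b)$ and $D(Jb)\equiv(-1)^{n-1}D(b)\bmod M$, and
\[\sum_{|I|=m}D(b+I)=\binom nm D(b).\]
If $a\in\tX$ and $I$ is not admissible, then $D(a+I)\equiv 0\bmod M$.
\end{lemma}
\begin{proof}
Multiplication by $x$ has determinant $1$ on $B$, and multiplication by $1+ux$ has determinant $(1+u)^n$. Modulo $M$, the operator $J$ permutes the arguments of the determinant cyclically, and an inadmissible $I$ makes two arguments equal.
\end{proof}

\subsection{Equivariant Charge Equations}

For $H\subseteq\ZZ_n$ let $\cR_H$ be the Grothendieck group of $H$-equivariant vector bundles on $X$. An element is a family $w(a)\in R(H_a)$ which is constant on $H$-orbits. For $0<m<n$ define an operation on bundles by $(E_mY)_a=\bigoplus_I Y_{a+I}$, the sum being over admissible $I$ of size $m$. On $\cR_H$ this reads
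\begin{equation}\label{eq:E}
E_mw(a)=\sum_{I}\Ind_{H_{a,I}}^{H_a}\Res_{H_{a,I}}w(a+I),
\end{equation}
where now $I$ runs over representatives of the $H_a$-orbits. The $E_m$ commute with restriction and induction between subgroups of $\ZZ_n$. For an abelian group $T$ put
\[ \Sol_H(T)=\left\{w\in\cR_H\otimes T: E_mw=\tbinom nm w\text{ for }0<m<n\right\}. \]
For the trivial group the solutions are known.

\begin{lemma}[\cite{FS,MMS,BDR}]\label{lem:sc}
Let $n\geq2$. The dimensions of the virtual representations in the level $k$ fusion ideal of $SU(n)$ form the ideal $M\ZZ$. Consequently $\Sol_{1}(T)$ consists of the functions $D\xi$ with $\xi\in T$ and $M\xi=0$.
\end{lemma}

In particular $M$ annihilates the charge group of every NIM-rep of $\cC$.

\section{The NIM-rep of $SU(n)/\ZZ_d$}\label{sec:nim}

Let $z\in\cC$ be the invertible object which acts on $X$ as $J^{d'}$. As $(n-1)kd'$ is even, the subcategory generated by $z$ has trivial associator, and $A=\bigoplus_{j=0}^{d-1}z^{j}$ has a unique structure of a twisted group algebra. The branes of $SU(n)/\ZZ_d$ are the simple right $A$-modules, and the NIM-rep is the action of $\cC$ on $K_0(\cC_A)$ \cite{FRS}.

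Orbifold graphs of this kind go back to \cite{Ko,EK}, and their non-pathological coefficients were derived in \cite{GG2} from $S$-matrix identities. We need to know that no phases appear at the fixed points, in the pathological cases as well. Our approach is to put the morphisms of $\cC$ in a normal form which is unique up to gauge, and then to follow the simple current through this normal form.

\begin{theorem}\label{thm:nim}
The category $\cC_A$ is equivalent to the category of $Z$-equivariant vector bundles on $X$, in such a way that $\Lambda_{n-m}$ acts as $E_m$.
\end{theorem}

Put $V=\Lambda_1$ and $\Lambda_n=\mathbf 1$, and fix non-zero morphisms $\pi_m\colon V^{\otimes m}\to\Lambda_m$. Each $\pi_m$ factors through $\pi_2$ applied to any two adjacent tensor factors. Fix one object of $\cC$ for each point of $X$. For $a\in\tX$ and admissible $I\neq\emptyset$, the space
\[L(a,I)=\Hom(a+I,\Lambda_{|I|}\otimes a)\]
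is a line. Choose non-zero vectors $\varepsilon(a,i)\in L(a,\{i\})$. A \emph{chain} for $(a,I)$ is an ordering of $I$ whose initial segments are admissible. Composing the vectors $\varepsilon$ along the chains gives a basis of $\Hom(a+I,V^{\otimes|I|}\otimes a)$. Applying $\pi_{|I|}$ then assigns to each chain a \emph{value} in $L(a,I)$. We call $\varepsilon$ \emph{flat} if, for every $(a,I)$, all chains have the same value $\varepsilon(a,I)$.

\begin{lemma}\label{lem:flat}
Every chain has non-zero value, and a flat system exists. Any two flat systems are related by $\varepsilon'(a,I)=\frac{u(a+I)}{u(a)}\varepsilon(a,I)$ for a function $u\colon\tX\to\mathbb C^\times$.
\end{lemma}
\begin{proof}
Suppose that $\{i\}$ and $\{j\}$ are both admissible, with $1\leq i<j\leq n$. Then $g=a_j-a_i$ satisfies $2\leq g\leq N-2$. By Wenzl's seminormal form \cite{We}, the idempotent onto $\Lambda_2$ has diagonal entries $[g\pm1]/([2][g])$ in the basis of the two chains, where $[g]=\sin(\pi g/N)/\sin(\pi/N)$. These are non-zero, so both chains have non-zero value. Let $\rho$ be the ratio of the two values.

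For general $I$, any two chains are connected by exchanges of adjacent steps, and each exchange multiplies the value by the corresponding $\rho^{\pm1}$. Some chain has non-zero value, as $\pi_{|I|}$ is a split epimorphism. Hence all do.

The set $\tX$ is a distributive lattice under entrywise minimum and maximum, and its covers are the steps $a\to a+\{i\}$. Its covering graph is therefore a median graph, and filling in the cubes gives a contractible complex \cite{Ch}. The ratios $\rho$ form a $2$-cochain on this complex. It is a cocycle, because the six chains of a $3$-cube have non-zero values. So it is a coboundary, and we can rescale $\varepsilon$ to be flat. The ratio of two flat systems is a $1$-cocycle, and so is also a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nim}]
We present the orbifold by one extra generator and one relation, as in \cite[Section 3]{EM}. The algebra structure gives an isomorphism $\tau\colon z^{\otimes d}\to\mathbf 1$. An $A$-module is then an object $Y$ with an isomorphism $\psi\colon Y\otimes z\to Y$ whose $d$-fold iterate is $1\otimes\tau$.

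Let $s=J^{d'}$, acting on $\tX$. Fix isomorphisms $\sigma_a\colon a\otimes z\to sa$ depending only on the class of $a$ in $X$. Put $Y_a=\Hom(a,Y)$, and define
\begin{align*}
s_\sharp&\colon Y_a\to Y_{sa}, & y&\mapsto\psi(y\otimes1)\sigma_a^{-1},\\
s_*&\colon L(a,I)\to L(sa,sI), & f&\mapsto(1\otimes\sigma_a)(f\otimes 1)\sigma_{a+I}^{-1}.
\end{align*}
Let $t_\sharp\colon Y_a\to Y_{ta}$ and $t_*\colon L(a,I)\to L(ta,I)$ be the identity maps. The relation on $\psi$ says exactly that $s_\sharp^d$ is a prescribed scalar on each $Y_a$, independent of $Y$.

Fix a flat system $\varepsilon$. For $\gamma\in\{s,t\}$ the maps $\gamma_*$ carry it to a flat system. So by Lemma~\ref{lem:flat} there are functions $u_\gamma$ with
\begin{equation}\label{eq:u}
\gamma_*\varepsilon(a,I)=\frac{u_\gamma(a+I)}{u_\gamma(a)}\,\varepsilon(\gamma a,\gamma I).
\end{equation}
Set $\hat\gamma=u_\gamma(a)^{-1}\gamma_\sharp$ on $Y_a$. By \eqref{eq:u}, the isomorphism
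\begin{equation}\label{eq:iso}
\bigoplus_{|I|=m,\ a+I=b}Y_a\longrightarrow(\Lambda_m\otimes Y)_b,\qquad y\mapsto(1\otimes y)\,\varepsilon(a,I),
\end{equation}
commutes with $\hat s$ and $\hat t$.

On $Y_a$ we have $\hat s\hat t=\omega(a)\hat t\hat s$ and $\hat s^d=\kappa(a)\hat t^N$, for scalars which do not depend on $Y$. Apply \eqref{eq:iso} with $m=1$ to a module with $Y_a\neq0$. This shows that $\omega$ and $\kappa$ do not change along a step $a\to a+\{i\}$, so they are constant. After rescaling $u_s$ we may assume $\kappa=1$.

We claim that $\omega=1$. Write $\varepsilon(a,\ZZ/n)=\Delta(a)\operatorname{id}_a$ and put $F=\Delta u_t$. As $s_*$ preserves identity morphisms, \eqref{eq:u} gives $u_s(a)/u_s(ta)=\Delta(sa)/\Delta(a)$. Hence
\[ \omega=\frac{u_s(a)\,u_t(sa)}{u_t(a)\,u_s(ta)}=\frac{F(sa)}{F(a)}. \]
Let $b=a+\{i\}$ and $f=\varepsilon(a,i)$. Let $g\colon a\to V^{\otimes(n-1)}\otimes b$ be the composite along a chain from $b$ to $ta$. By flatness and \eqref{eq:u},
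\[ (\pi_n\otimes1)(1\otimes f)g=\Delta(a)\operatorname{id}_a,\qquad(\pi_n\otimes1)(1\otimes g)f=\Delta(b)\frac{u_t(b)}{u_t(a)}\operatorname{id}_b. \]
By sphericality, the quantum traces of the two left hand sides differ by a one-click rotation of $\pi_n$. This rotation is the twist of $V$ times $n-1$ crossings. With $\mathsf q=e^{\pi\sqrt{-1}/N}$, it therefore acts on $\pi_n$ by
\[\mathsf q^{\,n-1/n}\,(-\mathsf q^{-1-1/n})^{n-1}=(-1)^{n-1}.\]
So $F\cdot\qdim$ is multiplied by $(-1)^{n-1}$ along every step. The map $s$ preserves $\qdim$ and raises $a_1+\dots+a_n$ by $d'N$. Thus $\omega=(-1)^{(n-1)d'N}=(-1)^{(n-1)d'k}=1$.

It follows that an $A$-module is the same thing as a vector bundle on $\tX$ which is equivariant for $\Gamma=\langle s,t\mid st=ts,\ s^d=t^N\rangle$. As $t$ acts freely and $\Gamma/\langle t\rangle=Z$, this is the same as a $Z$-equivariant bundle on $X$. Finally, if $a+I=b$ then $ta=b+I^c$. So \eqref{eq:iso} identifies $\Lambda_m$ with $E_{n-m}$.
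\end{proof}

\begin{cor}
We have $K\cong\Sol_Z(\mathbb Q/\ZZ)$.
\end{cor}
\begin{proof}
The $\Lambda_m$ generate the representation ring of $SU(n)$, so it is enough to impose \eqref{eq:charge} for these. In the basis of simple objects, the matrix of $\Lambda_m$ is the transpose of that of $\Lambda_{n-m}$. Both have dimension $\binom nm$.
\end{proof}

\section{Candidates for charges}\label{sec:bound}

As $M$ annihilates $K$, it is enough to find the $p$-part $K_p$ for each prime $p\mid M$. We fix such a prime for the rest of the paper. In this section we filter $K_p$ by restricting to larger and larger subgroups of $Z$. On each layer the charge equations become those of a simply connected group of smaller rank, which we can solve by Lemma~\ref{lem:sc}.

Put $T=\ZZ[1/p]/\ZZ$ and $\Sol_H=\Sol_H(T)$. Let $\mu\geq1$, $\nu$, $\delta$ be the valuations of $M$, $n$, $d$, and define $\ell$ by $p^\ell<n\leq p^{\ell+1}$. Then
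\[ v_p(N)=\ell+\mu\geq\nu, \]
so $p^\nu$ divides $k$. Let $P$ be the Sylow $p$-subgroup of $Z$, and $P_i$ its subgroup of order $p^i$. Put $n_i=n/p^i$ and $N_i=N/p^i$, and let $D_i$ be the dimension function on $X^{P_i}=X(n_i,N_i)$. If $n_i>1$ then $M(n_i,N_i)$ again has valuation $\mu$.

We call $P$ \emph{pathological} if $p=2$ and $\delta=\nu\geq1$. In that case we set $e_i=1$ for all $i$. Otherwise we set
\[ e_0=\mu,\qquad e_i=\min(\mu,\nu-i+1)\quad(1\leq i\leq\delta). \]
Let $\mathfrak a_0=\ZZ$. For $i\geq1$ let $\mathfrak a_i$ be the kernel of the restriction $R(P_i)\to R(P_{i-1})$. This is a direct summand of rank $\varphi(p^i)$. Finally let $F^0=\Sol_P$, and for $i\geq1$ let $F^i\subseteq\Sol_P$ be the kernel of restriction to $P_{i-1}$. Note that $F^{\delta+1}=0$.

\begin{theorem}\label{thm:bound}
If $p$ and $(n-1)d'$ are both odd, then $K_p=0$. Otherwise $K_p\cong\Sol_P$. In all cases $F^i/F^{i+1}$ embeds in $(\ZZ_{p^{e_i}})^{\varphi(p^i)}$.
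\end{theorem}

We will use two elementary facts. First, $v_p\binom{n}{p^j}=\nu-j$ for $j\leq\nu$. Second, raising $(1+u)^{p^i}\equiv1+u^{p^i}\bmod p$ to the power $n_i$ gives
\begin{equation}\label{eq:binom}
(1+u)^n\equiv(1+u^{p^i})^{n_i}\pmod{p^{\nu-i+1}}.
\end{equation}
The group $Z$ acts on $\Sol_P$ by translation on $X$, and this action preserves the filtration.

\begin{lemma}\label{lem:layer}
Let $w\in F^i$. The restriction of $w$ to $P_i$ vanishes off $X^{P_i}$, and on $X^{P_i}$ it equals $D_i\,\xi_i(w)$ for some $\xi_i(w)\in\mathfrak a_i\otimes T$. We have $p^{e_i}\xi_i(w)=0$ and $\ker\xi_i=F^{i+1}$. The generator $J^{d'}$ of $Z$ multiplies $\xi_i(w)$ by $(-1)^{(n_i-1)d'}$.
\end{lemma}
\begin{proof}
Let $w'$ be the restriction, and suppose that $i\geq1$. A point outside $X^{P_i}$ has its stabiliser in $P_{i-1}$, so $w'$ vanishes there. On $X^{P_i}$ it takes values in $\mathfrak a_i\otimes T$. For the same reason, only $P_i$-invariant subsets $I$ contribute to \eqref{eq:E}. So $E_mw'=0$ unless $p^i\mid m$, in which case $E_m$ acts as the operator $E_{m/p^i}$ of $X(n_i,N_i)$.

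Taking $m=p^{i-1}$ shows that $p^{\nu-i+1}w'=0$. By \eqref{eq:binom}, $w'$ then solves the charge equations on $X(n_i,N_i)$. This last statement is also true for $i=0$. If $n_i>1$, Lemma~\ref{lem:sc} gives $w'=D_i\xi$ with $p^\mu\xi=0$. If $n_i=1$, then $X^{P_i}$ is a point and $p\,w'=0$.

The sign comes from Lemma~\ref{lem:D}. If $P$ is pathological, it is generated by an odd power of $J$. Invariance under $P$ then forces $\xi=-\xi$ whenever $n_i$ is even. If $n_i$ is odd then $i=\nu$, and we already know that $2\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The last claim is Lemma~\ref{lem:layer}. For the others, we first show that restriction identifies $K_p=\Sol_Z$ with the $Z$-invariants in $\Sol_P$. If $w\in\Sol_P$ is invariant, then $\Ind_P^Zw$ restricts to $[Z:P]\,w$. As $[Z:P]$ is prime to $p$, this gives surjectivity.

Suppose that $0\neq w\in\Sol_Z$ restricts to zero on $P$. Choose a minimal subgroup $H\subseteq Z$ on which the restriction $w'$ is non-zero. Then $H$ is not a $p$-group. Hence $m=p^\nu$ is less than $n$, and no subset of size $m$ is $H$-invariant. By minimality every term of \eqref{eq:E} vanishes, so $\binom nm w'=0$. As $\binom nm$ is prime to $p$, this is a contradiction.

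It remains to find the invariants. If $p$ is odd, then $J^{d'}$ acts on every layer by $(-1)^{(n-1)d'}$. When this sign is $-1$ there are no non-zero invariants. In every other case the prime-to-$p$ part of $Z$ acts trivially on each layer. It then acts trivially on the finite $p$-group $\Sol_P$.
\end{proof}

\section{Realisation of the charges}\label{sec:real}

We now show that the bound of the previous section is attained, and that the filtration splits.

\begin{theorem}\label{thm:real}
If $P$ is not pathological, then $\Sol_P\cong\bigoplus_{i=0}^\delta(\ZZ_{p^{e_i}})^{\varphi(p^i)}$.
\end{theorem}

Together with Theorem~\ref{thm:bound} this proves Theorem~\ref{thm:main}, as the summands with $i=0$ assemble to $\ZZ_M$.

The argument has three steps. We first reduce to the problem of extending the single charge $D$ over the fixed points. We then show that extension by zero nearly always works. Finally we repair it by hand for $SU(3)/\ZZ_3$ and $SU(4)/\ZZ_2$. The lemmas of this section allow $P$ to be pathological, since we will need them again in Section~\ref{sec:path}.

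\begin{lemma}\label{lem:inflate}
Let $v$ be a $T$-valued solution for the group $P/P_i$ acting on $X(n_i,N_i)$. Let $\xi\in R(P)$. If $i\geq1$, assume that $p^{\nu-i+1}v=0$ and that $\xi$ restricts to zero on $P_{i-1}$. Inflate $v(a)$ to $P_a$, and put
\[ w(a)=\begin{cases}\xi|_{P_a}\cdot v(a)&\text{if }a\in X^{P_i},\\0&\text{otherwise.}\end{cases}\]
Then $w\in F^i$, and $\xi_i(w)=\xi|_{P_i}\otimes\xi_0(v)$.
\end{lemma}
\begin{proof}
A term of \eqref{eq:E} whose stabiliser does not contain $P_i$ is killed by $\xi$. On the remaining terms, induction commutes with inflation and with multiplication by $\xi$. So $E_mw=0$ if $p^i\nmid m$, and otherwise $E_mw=\binom{n_i}{m/p^i}w$. By \eqref{eq:binom} this equals $\binom nmw$ in both cases. The formula for $\xi_i(w)$ follows by restricting to $P_i$.
\end{proof}

A \emph{lift modulo $p^j$} for $(n,N,P)$ is an element of $\Sol_P(\ZZ/p^j)$ whose restriction to the trivial group is $D$. For the trivial group, $D$ itself is a lift modulo $p^\mu$.

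\begin{cor}\label{cor:split}
If $(n_i,N_i,P/P_i)$ has a lift modulo $p^{e_i}$, then the embedding of $F^i/F^{i+1}$ in Theorem~\ref{thm:bound} is onto. If this holds for all $i$, then $\Sol_P\cong\bigoplus_i(\ZZ_{p^{e_i}})^{\varphi(p^i)}$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:inflate} to $p^{-e_i}$ times the lift, with $\xi$ running over preimages of a basis of $\mathfrak a_i$. The resulting solutions are killed by $p^{e_i}$, and $\xi_i$ maps them to a basis of the $p^{e_i}$-torsion of $\mathfrak a_i\otimes T$.
\end{proof}

There is one family in which the charges come from characteristic zero, and we deal with it first.

\begin{lemma}\label{lem:cox}
If $n=p^\nu$ and $\mu=1$, then $\Sol_P\cong(\ZZ_p)^{p^\delta}$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:bound} the order of $\Sol_P$ is at most $p^{p^\delta}$. Let $U\subseteq\cR_P$ be the common kernel of the $E_m$. It is a direct summand and $p$ divides each $\binom nm$, so $U/pU$ embeds in $\Sol_P$. It is therefore enough to show that $U$ has rank at least $p^\delta$.

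Taking traces decomposes $\cR_P\otimes\mathbb C$ as the sum, over $g\in P$, of the $P$-invariant functions on $X^g$. If $g$ has order $p^i$, then $E_m$ acts on this summand by zero or by the operator $E_{m/p^i}$ of $X(n_i,N_i)$. So we need a non-zero $J$-invariant function on $X(n_i,N_i)$ which these operators kill. For $n_i=1$ there is nothing to do. Otherwise take
\[\det(x^{a_1},\dots,x^{a_{n_i}}),\quad\text{computed in }\ZZ[x]/(x^{n_i}+(-1)^{n_i}).\]
In this ring $\det x=1$ and $\det(1+ux)=1+u^{n_i}$. Also $x^{N_i}=(-1)^{n_i-1}$, since $N/n$ is an integer prime to $p$. The required properties now follow as in Lemma~\ref{lem:D}.
\end{proof}

From now on we assume that $P\neq1$, and that $\mu\geq2$ if $n$ is a power of $p$. We put $e=e_0$. By Lemma~\ref{lem:D}, the function $D$ is $P$-invariant modulo $p^e$.

Let $\zeta=x^{N/p}\in B$. A \emph{string} is a sequence $y,\zeta y,\dots,\zeta^{p-1}y$ with $y\in B[u]$. The following estimate is the source of all our divisibility.

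\begin{lemma}\label{lem:string}
Suppose that $n$ elements of $B[u]$ include $b\geq1$ disjoint strings. Then their determinant is divisible by $p^{\,b(\mu-1)\binom p2}$. If $n-b<(p-1)p^\ell$, it is divisible by one further power of $p$.
\end{lemma}
\begin{proof}
For $0<j<n$, the coefficient $\binom{N/p}{j}$ of $(x-1)^j$ in $\zeta$ has valuation at least $\ell+\mu-1-v_p(j)$. Hence $\zeta=1+p^{\mu-1}\beta$ with $\beta\in pB+(x-1)^{p^\ell}B$. Column operations replace each string by the elements $(p^{\mu-1}\beta)^jy$ with $0\leq j<p$. Pulling out the powers of $p$ gives the first claim.

Modulo $p$, the $b$ remaining columns $\beta^{p-1}y$ lie in the ideal generated by $(x-1)^{(p-1)p^\ell}$. This ideal has rank $\max(0,n-(p-1)p^\ell)$. If this is less than $b$, these columns are dependent modulo $p$.
\end{proof}

\begin{lemma}\label{lem:fixed}
If a periodic sequence $a$ satisfies $a_{i+n/p}=a_i+N/p$ for all $i$, then $D(a)\equiv0\bmod p^e$.
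\end{lemma}
\begin{proof}
The arguments of $D(a)$ form $b=n/p$ strings. If $n$ is not a power of $p$, then $n<p^{\ell+1}$, so $n-b<(p-1)p^\ell$ and the valuation is at least $\mu$. If $n=2$, the valuation is at least $\mu-1\geq1=e$. For any other power of $p$ we have $b\binom p2\geq2$, and the valuation is at least $2(\mu-1)\geq\mu$.
\end{proof}

Call $a\in X$ \emph{free} if $P_a=1$. Let $v_0\in\cR_P\otimes\ZZ/p^e$ be equal to $D$ at free points and to zero elsewhere. By Lemma~\ref{lem:fixed}, its restriction to the trivial group is $D$. For non-free $a$ define
\[ \Theta_m(a)=\sum_I D(a+I)\in\ZZ/p^e, \]
where $I$ runs over representatives of the free $P_a$-orbits of $m$-element subsets of $\ZZ/n$. This does not depend on the representatives, and inadmissible subsets contribute zero. From \eqref{eq:E} and Lemma~\ref{lem:D} we get
\begin{equation}\label{eq:obs}
\left(E_m-\tbinom nm\right)v_0(a)=\begin{cases}0&\text{if $a$ is free},\\ \Theta_m(a)\reg&\text{otherwise}.\end{cases}
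\end{equation}
So $v_0$ is a lift precisely when all the $\Theta_m(a)$ vanish.

\begin{lemma}\label{lem:theta}
Let $h=|P_a|$, and suppose that $1<h<n$. Then $\Theta_m(a)=0$ for all $m$, except possibly when $p=2$ and either
\begin{enumerate}
\item $n=4$ and $\delta=1$, or
\item $\mu=1$, $h=2^\nu$ and $n=2^\nu(2^c-1)$ with $c\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $O_1,\dots,O_{n/h}$ be the orbits of $P_a$ on $\ZZ/n$, and write $I_j=I\cap O_j$. The orbit of $I$ is free exactly when some $I_j$ is not $P_1$-invariant. Let $j$ be the first such index, which depends only on the orbit of $I$. Then $I_j$ has trivial stabiliser. So we can pick our representatives by asking that $I_j$ lie in a fixed set of orbit representatives, with no condition on the later $I_{j'}$.

Now form $\sum_m\Theta_m(a)u^m$, and sum over the later $I_{j'}$ first. By multilinearity, this replaces $x^{a_i}$ by $(1+ux)x^{a_i}$ for all $i$ in the later orbits. These arguments fall into strings. The arguments indexed by the earlier orbits also fall into strings, because the earlier $I_{j'}$ are $P_1$-invariant. Thus $\sum_m\Theta_m(a)u^m$ is a $\ZZ[u]$-combination of determinants, each containing $b=(n-h)/p\geq1$ strings.

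Suppose that $n$ is not a power of $p$. The condition $n-b<(p-1)p^\ell$ reads
\[ h<(p-1)(p^{\ell+1}-n). \]
When it holds, Lemma~\ref{lem:string} gives divisibility by $p^\mu$. As $p^{\ell+1}-n$ is a positive multiple of $h$, it can only fail if $p=2$ and $n=2^{\ell+1}-h$. Then $n/h$ is odd, so $h=2^\nu$ and $e=1$. In this situation Lemma~\ref{lem:string} still suffices if $\mu\geq2$, and otherwise we are in case (2).

Suppose that $n$ is a power of $p$, so that $\mu\geq2$. Then $b\binom p2\geq2$ and we are done, unless $p=2$, $n=4$ and $h=2$. In that case we get divisibility by $2^{\mu-1}$. This suffices if $P$ is pathological, and otherwise we are in case (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The case $P=1$ is Lemma~\ref{lem:sc}, and the case $n=p^\nu$, $\mu=1$ is Lemma~\ref{lem:cox}. Otherwise, each triple $(n_i,N_i,P/P_i)$ with $i<\delta$ is non-pathological, has the same $\mu$, and satisfies our standing assumption. By Corollary~\ref{cor:split} it is therefore enough to construct a lift modulo $p^\mu$ for $(n,N,P)$.

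By Lemma~\ref{lem:theta}, $v_0$ is a lift unless $|P|=n$ with $p$ odd, or $n=4$ and $|P|=2$. In these cases $\mu\geq2$.

\emph{Case: $|P|=n\geq5$.} The only point left to check is $a_i=iN/n$, where $v_p(N/n)=\mu-1$. For a sequence $b$ let $c_j(b)$ count the pairs among $b_1,\dots,b_n$ which are congruent modulo $p^j$. If $D(b)\neq0$ then
\[ v_p(D(b))=\sum_{j\geq1}\big(c_j(b)-c_j(1,\dots,n)\big). \]
Every term is non-negative, as $1,\dots,n$ is spread as evenly as possible over the residue classes. Take $b=a+I$ and $j\leq\mu-1$. The entries lie in two classes modulo $p^j$, so the $j$-th term is at least
\[ \frac{(n-1)^2}{4}-\frac{n(n/p-1)}2\geq\frac{n^2+3}{12}>2. \]
Hence $v_p(D(a+I))\geq2(\mu-1)\geq\mu$, and $v_0$ is a lift.

\emph{Case: $|P|=n=3$.} The only non-free point is $a=(0,C,2C)$, where $C=N/3$ has valuation $\mu-1$. We find
\[ \Theta_1(a)=\Theta_2(a)=\tfrac12C(C+1)(2C+1)=3\alpha, \]
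where $\alpha$ is an integer with $3^\mu\mid9\alpha$. Change the value of $v_0$ at $a$ to $\alpha(\reg-3)$. This has virtual dimension zero, so the equations at the free points are unaffected. The equations at $a$ hold because $3\alpha(\reg-3)\equiv3\alpha\reg$.

\emph{Case: $n=4$ and $|P|=2$.} The non-free points are $a^{(b)}=(0,b,C,C+b)$ with $0<b<C$, where $C=N/2$ has valuation $\mu$. If $|I|$ is odd, two entries of $a^{(b)}+I$ differ by $C$, and the other two have opposite parity. So $4C$ divides $12D(a^{(b)}+I)$, and $\Theta_1=\Theta_3=0$. For $m=2$ the free orbits are those of $\{1,2\}$ and $\{1,4\}$. Their contributions give
\begin{align*}
12\,\Theta_2(a^{(b)})&=b^2(C-1)^2\big((C-1)^2-b^2\big)+(b^2-1)(C^2-1)(C^2-b^2)\\
&\equiv-2Cb^2(2-b^2)\pmod{C^2}.
\end{align*}
As $\mu\geq2$, this shows that $\Theta_2(a^{(b)})=2^{\mu-1}b$ in $\ZZ/2^\mu$. Add to $v_0$ the element $y$ supported on the non-free points with
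\[ y(a^{(b)})=2^{\mu-1}\binom{b+1}3\reg. \]
This expression vanishes for $b=0$ and $b=C$. We have $2y=0$, and $y$ restricts to zero on the trivial group. Hence $E_1y=E_3y=0$, and $E_2y$ vanishes at the free points. Finally
\[ E_2y(a^{(b)})=2^{\mu-1}\left(\binom b3+\binom{b+2}3\right)\reg=2^{\mu-1}b\,\reg. \]
This cancels the obstruction in \eqref{eq:obs}, so $v_0+y$ is a lift.
\end{proof}

\section{The pathological cases}\label{sec:path}

In this section we prove Theorem~\ref{thm:path}. By Theorem~\ref{thm:bound} the odd part of $K$ is trivial. So we may assume that $M$ is even, $p=2$ and $|P|=2^\nu$. Then $K\cong\Sol_P$, and every $e_i$ equals $1$.

If $n'=1$ and $\mu=1$, the result is Lemma~\ref{lem:cox}. Suppose otherwise. Then Lemma~\ref{lem:theta} shows that $v_0$ is a lift modulo $2$, except possibly in the two families
\[ \text{(I)}\quad n'=1,\ \mu\geq2,\qquad\qquad\text{(II)}\quad n'=2^c-1,\ c\geq2,\ \mu=1. \]
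Passing to $(n_i,N_i,P/P_i)$ with $i<\nu$ changes neither $n'$ nor $\mu$. So outside these families, Corollary~\ref{cor:split} gives $K\cong(\ZZ_2)^{2^\nu}$. Inside them, the only obstructions are at the points fixed by all of $P$, and we now compute these.

\subsection*{Case: Family (I)}

Here $n=2^\nu$, and the only point fixed by $P$ is $a_i=iN/n$.

\begin{lemma}\label{lem:I}
The obstruction $\Theta_m(a)$ is odd precisely when $m=n/2$, and either $n=2$, or $n=4$ and $\mu=2$.
\end{lemma}
\begin{proof}
We have $B/2B=\mathbb F_2[x]/(x^n-1)$. So $D(a+I)$ is odd exactly when the entries form a complete set of residues modulo $n$. Recall that $v_2(N/n)=\mu-1\geq1$. For $n=2$ there is a single orbit, and it contributes $1$.

Let $n\geq4$. If $\mu\geq3$, all entries of $a+I$ are $0$ or $1$ modulo $4$, so nothing contributes. If $\mu=2$, each even residue modulo $n$ occurs twice in $a$, and $I$ must contain exactly one index from each pair $\{i,i+n/2\}$. These subsets have size $n/2$ and form $2^{n/2}/n$ free orbits. This number is odd only for $n=4$.
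\end{proof}

Let $\eta$ generate the character group of $P$. In the two obstructed cases, let $y$ be supported at $a$ with
\[ y(a)=\tfrac14(1-\eta^{n/2})(1+\eta+\dots+\eta^{n/2-1})\in R(P)\otimes T. \]
This restricts to zero on every proper subgroup, so $E_my=0$. Also $\binom nmy(a)$ equals $\frac12\reg$ if $m=n/2$, and is zero otherwise. By \eqref{eq:obs}, $v=\frac12v_0+y$ is a solution. It satisfies $\xi_0(v)=\frac12$, and $2v$ is supported at $a$ with value $\frac12\reg$.

Now let $\nu$ be arbitrary. For each $i$ we apply Lemma~\ref{lem:inflate} to a solution for $(n_i,N_i,P/P_i)$. We take half of a lift in the unobstructed cases, and the solution $v$ in the obstructed ones. The latter is allowed because $4v=0$ and $\nu-i+1\geq2$. The resulting elements fill out every layer of the filtration. Hence they generate $K$, and we have $|K|=2^{2^\nu}$ and $4K=0$.

It remains to find $2K$. Write $R(P)/2=\mathbb F_2[\theta]/(\theta^{2^\nu})$ with $\theta=\eta-1$. The regular representation of $P/P_i$ inflates to $\theta^{2^\nu-2^i}$. The permitted multipliers $\xi$ span the ideal $(\theta^{2^{i-1}})$ if $i\geq1$, and the whole ring if $i=0$. So an obstructed layer $i$ contributes to $2K$ the ideal of dimension $\varphi(2^i)$, placed at the point $a$. These ideals are nested, and the largest comes from $i=\nu-1$. Thus $2K\cong(\ZZ_2)^r$, which gives
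\[ K\cong(\ZZ_4)^r\oplus(\ZZ_2)^{2^\nu-2r}. \]

\subsection*{Case: Family (II)}

Put $Q=2^{\nu+c}$, so that $n=Q-2^\nu$ and $v_2(N)=\nu+c$. The ring $B/2B$ is the quotient of $\mathbb F_2[x]/(x^Q-1)$ by the ideal generated by $(x-1)^n=\sum_{j<2^c}x^{2^\nu j}$. This ideal is spanned by the sums of monomials over the cosets of $2^\nu\ZZ/Q\ZZ$. Hence $D(b)$ is odd exactly when $b_1,\dots,b_n$ are distinct modulo $Q$, and the $2^\nu$ omitted residues are distinct modulo $2^\nu$.

\begin{lemma}\label{lem:II}
If $\nu\geq2$, then $v_0$ is a lift modulo $2$. If $\nu=1$, then $\Theta_1(a)$ is odd at the fixed point $a$ with $a_i=i$ for $1\leq i\leq n'$.
\end{lemma}
\begin{proof}
Let $\nu=1$. The given point omits the residues $0$ and $2^c$. There is one orbit of admissible singletons, namely that of $\{n'\}$. After this step the omitted residues are $0$ and $2^c-1$, so $\Theta_1(a)$ is odd.

Let $\nu\geq2$ and $a\in X^P$. Call $I$ \emph{good} if $D(a+I)$ is odd. Good subsets have free orbits by Lemma~\ref{lem:fixed}. So we must show that the number of good subsets of each size $m$ is divisible by $2^{\nu+1}$. Note that the multiset of residues of $a$ modulo $Q$ is invariant under adding $2^c$.

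Suppose that a residue is repeated. Translating, we find $2^\nu$ disjoint pairs of indices with equal residues. A good subset contains exactly one index from each pair, and exchanging the two preserves goodness. So the count is divisible by $2^{2^\nu}$, and $2^\nu\geq\nu+1$.

Suppose that no residue is repeated. After applying a power of $t$, the omitted residues are the $2^cg$ with $g\in\ZZ/2^\nu$. The entries of $a+I$ remain distinct modulo $Q$ exactly when $I$ consists, for each $g$, of the $j_g$ entries immediately below $2^cg$, for some $0\leq j_g<2^c$. Then $m=\sum_gj_g$, and the new omitted residues are the $2^cg-j_g$.

Put $c'=\min(c,\nu)\geq2$. Sort the indices $g$ by the residue of $2^cg$ modulo $2^\nu$. This gives $2^{\nu-c'}$ classes, each of size $2^{c'}$. For a good subset, the $j_g$ within a class are distinct, and permuting them preserves both goodness and size. So the count is divisible by $(2^{c'}!)^{2^{\nu-c'}}$. This has valuation $2^\nu-2^{\nu-c'}\geq3\cdot2^{\nu-2}\geq\nu+1$.
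\end{proof}

As $\mu=1$, we have $2K=0$. By Lemma~\ref{lem:II} and Corollary~\ref{cor:split}, the layer $F^i/F^{i+1}$ has order $2^{\varphi(2^i)}$ for $i\leq\nu-2$ and for $i=\nu$. We claim that the remaining layer is zero.

Let $w\in F^{\nu-1}$ and $m=2^{\nu-1}$. Let $a\in X(n_{\nu-1},N_{\nu-1})$ be the point from the second part of Lemma~\ref{lem:II}, which is fixed by $P$. Only $P_{\nu-1}$-invariant subsets contribute to $E_mw(a)$, and these are the admissible singletons for $X(n_{\nu-1},N_{\nu-1})$. Hence
\[ E_mw(a)=\Theta_1(a)\Ind_{P_{\nu-1}}^P\xi_{\nu-1}(w)=\Ind_{P_{\nu-1}}^P\xi_{\nu-1}(w). \]
On the other hand $E_mw=\binom nmw=0$, as $\binom nm$ is even. Induction $R(P_{\nu-1})\to R(P)$ is split injective, so $\xi_{\nu-1}(w)=0$.

Therefore $K\cong(\ZZ_2)^{2^\nu-r}$, and the proof of Theorem~\ref{thm:path} is complete.

\end{document}
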